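\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\MP}{\mathcal P}
\newcommand{\MR}{\mathcal R}
\newcommand{\ML}{\mathcal L}
\newcommand{\pp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Setup}[Theorem]{Setup}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Minimal primes and Cohen--Macaulay polycube ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qureshi and Veer determined which convex polycubes of uniform thickness, with vertices forming a sublattice of $\NN^3$, have a Cohen--Macaulay coordinate ring. We give a short proof of their theorem, including the vertex decomposability of the associated order complex. One chain of inclusions gives both the initial ideal and the minimal primes of the polycube ideal. Necessity of the criterion then follows from two dimension counts, and sufficiency from a shedding lemma for intervals of a poset. The proof uses no $S$-polynomials and does not need the theorem of Conca and Varbaro.
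\end{abstract}

\maketitle

\section{Introduction}

The binomials
\[
f_{u,v}=x_ux_v-x_{u\wedge v}x_{u\vee v}
\]
attached to the incomparable pairs of a finite distributive lattice define a Cohen--Macaulay domain, by a theorem of Hibi \cite{Hibi}. Qureshi and Veer \cite{QV} studied the ideal $I_\MP$ obtained from a polycube $\MP$ by keeping only those $f_{u,v}$ for which $u$ and $v$ are corners of a cuboid inside $\MP$. It is a higher-dimensional analogue of the polyomino ideal of \cite{Qur}, and its quotient ring $K[\MP]$ need not be a domain or Cohen--Macaulay.

Their main theorem concerns convex polycubes in $\RR^3$ of constant thickness $m$ whose vertices form a sublattice of $\NN^3$ (Setup~\ref{setup}). It involves a poset $Q_\MP$, which extends the coordinatewise order on the vertices, and the set $\ML_\MP$ of endpoints of the new cover relations.

\medskip\noindent
\textbf{Theorem A (Theorem~\ref{thm:main}; \cite[Theorem~B]{QV}).}
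For $\MP$ as in Setup~\ref{setup}, each of the following statements implies the others:
\begin{enumerate}
\item $K[\MP]$ is Cohen--Macaulay for every field $K$;
\item the order complex $\Delta(Q_\MP)$ is Cohen--Macaulay;
\item $\Delta(Q_\MP)$ is vertex decomposable;
\item either $\MP$ is a cuboid, or $m=1$ and $\ML_\MP$ is a chain of $Q_\MP$.
\end{enumerate}
\medskip

The proof in \cite{QV}, the only one known to us, finds the initial ideal by Buchberger's criterion and passes from (1) to (2) by the theorem of Conca and Varbaro \cite{CV}. It deduces (4) by determining three kinds of disconnected intervals of $Q_\MP$. It then obtains (3) by a six-step induction, which cuts the polycube into pieces and constructs an explicit shedding order.

Our proof is organized around the \emph{gaps} of the planar projection of $\MP$, the minimal intervals that lie in no rectangle of the projection. They index the components of $K[\MP]$.

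\medskip\noindent
\textbf{Theorem B (Theorem~\ref{thm:primes}).}
For $\MP$ as in Setup~\ref{setup}, the ideal $I_\MP$ is radical. Its minimal primes correspond to the increasing sequences of gaps, and each of them defines a tensor product of Hibi rings.
\medskip

The proof of Theorem~B also gives the initial ideal, so it replaces the Buchberger computation. Knowing the components lets us go from (1) directly to (4). Equidimensionality forces every gap to have length $m+1$, and Hartshorne's connectedness theorem forces the gaps to be totally ordered. To prove (3), we choose one atom in each interval of $Q_\MP$ and shed the elements not above it, from the top down. Every link that occurs is a join of two shorter intervals of $Q_\MP$ itself, so no auxiliary polycubes are needed.

No result of \cite{QV} is assumed, but we keep some of its ideas. Lemma~\ref{lem:shape} is a planar form of the description of covers in \cite[Lemmas~5.6 and~5.8]{QV}. The comparison of chain lengths that gives $m=1$, and the choice of a closest offending pair in Proposition~\ref{prop:ordered}, come from \cite[Proposition~5.3 and Theorem~5.9]{QV}. Our primes are modelled on those of binomial edge ideals \cite{HHHKR,Rauh}; see \cite{EH,HN} for related primes of join--meet ideals. Dimensions of components are used in a similar way in \cite[Theorem~3.1]{EHH}, and Hartshorne's theorem in \cite{BMS}. Trapping an initial ideal between two equal monomial ideals is a standard device. The shedding lemma is in the spirit of \cite[Section~11]{BW} and \cite{Woo}.

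\section{Preliminaries}

Throughout, $K$ is a field, $V$ is a finite set, and $S=K[x_v:v\in V]$.

\subsection{Simplicial complexes and posets}
Let $\Delta$ be a simplicial complex with vertices in $V$. Its Stanley--Reisner ideal $I_\Delta\subseteq S$ is generated by the monomials $\prod_{v\in F}x_v$ with $F\subseteq V$ and $F\notin\Delta$. The dimension of $S/I_\Delta$ is the largest cardinality of a face. We call $\Delta$ \emph{Cohen--Macaulay} if $S/I_\Delta$ is Cohen--Macaulay for every $K$. By Reisner's theorem this agrees with the homological definition; see \cite[Chapter~5]{BH}.

A vertex is \emph{shedding} if all facets of its deletion are facets of $\Delta$. A pure complex is \emph{vertex decomposable} if it is a simplex, possibly $\{\emptyset\}$, or has a shedding vertex whose link and deletion are vertex decomposable. Joins of such complexes, in particular cones, are vertex decomposable. Vertex decomposable complexes are shellable, and therefore Cohen--Macaulay; see \cite{PB} and \cite[Theorem~5.1.13]{BH}.

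The order complex $\Delta(P)$ of a finite poset $P$ has the chains of $P$ as its faces. We write $u\lessdot v$ if $v$ covers $u$. In an ordinal sum $P_0\oplus\dots\oplus P_n$, each summand keeps its order and lies entirely below the next.

\subsection{Initial ideals and connectedness}
Let $J\subseteq S$ be a homogeneous ideal, and fix a monomial order. The rings $S/J$ and $S/\ini(J)$ have the same dimension, and the first is Cohen--Macaulay if the second is. Two nested ideals with the same initial ideal are equal. For these facts see \cite[Chapters~1 and~2]{HHO}.

Suppose that $S/J$ is Cohen--Macaulay of dimension $d$. Then $\dim S/\pp=d$ for all minimal primes $\pp$ of $J$ \cite[Theorem~2.1.2]{BH}. Moreover, Cohen--Macaulay local rings are connected in codimension one, by Hartshorne \cite{Har}; see also \cite[Theorem~18.12]{Eis}. Applied to the local ring of $S/J$ at a point, this gives the following.

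\begin{Lemma}\label{lem:hartshorne}
Let $S/J$ be graded and Cohen--Macaulay of dimension $d$, and let $\xi\in K^V$. If the minimal primes of $J$ that vanish at $\xi$ are divided into two nonempty classes, then $\dim S/(\pp+\pp')\ge d-1$ for some $\pp$ and $\pp'$ from different classes.
\end{Lemma}

\subsection{Hibi rings}\label{sec:hibi}
Let $B$ be a finite distributive lattice. Order the variables $x_v$, $v\in B$, by a linear extension of $B$, and take the graded reverse lexicographic order. The binomials $f_{u,v}$, for incomparable $u,v\in B$, then form a Gr\"obner basis with initial terms $x_ux_v$. The quotient by these binomials, the \emph{Hibi ring} of $B$, is an affine semigroup ring. See \cite{Hibi} and \cite[Chapter~6]{HHO}.

\section{Polycubes and their gaps}

We first recall the definitions of \cite{QV}. A \emph{polycube} $\MP\subseteq\RR^3$ is a nonempty finite union of cubes $a+[0,1]^3$, $a\in\NN^3$, which are connected through common two-dimensional faces. It is \emph{convex} if it contains every axis-parallel segment whose ends it contains. A \emph{cuboid} of $\MP$ is a three-dimensional axis-parallel box in $\MP$ with integer corners. Put $V=\MP\cap\NN^3$, with the coordinatewise order $\le$. The ideal $I_\MP\subseteq S$ is generated by the $f_{u,v}$ for which $u$ and $v$ are incomparable corners of a cuboid of $\MP$, and $K[\MP]=S/I_\MP$.

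\begin{Setup}\label{setup}
The polycube $\MP$ is convex, $V$ is a sublattice of $\NN^3$, and
\[
\MP=\{(x,y,z):(x,z)\in\MR,\ 0\le y\le m\}
\]
for an integer $m\ge1$ and a set $\MR\subseteq\RR^2$.
\end{Setup}

This is \cite[Setup~4.1]{QV}, and it is assumed from now on. The set $\MR$ is a union of unit squares, its \emph{cells}, which are connected through common sides. It is convex in the above sense, and $\Lambda=\MR\cap\NN^2$ is a sublattice of $\NN^2$. We write $p=(p_x,p_z)$ and $|p|=p_x+p_z$, and put $e_x=(1,0)$, $e_z=(0,1)$ and $\one=(1,1)$. The vertex $(p_x,j,p_z)$ is written $(p,j)$, so that $V=\Lambda\times\{0,\dots,m\}$.

A \emph{rectangle} is a two-dimensional axis-parallel box in $\MR$ with integer corners. For $p,q\in\Lambda$, write $p\sim q$ if some rectangle contains both. Any two integer points of a cuboid are corners of a cuboid inside it. Hence $(p,j)$ and $(q,h)$ are corners of a common cuboid of $\MP$ exactly when $p\sim q$.

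\begin{Lemma}\label{lem:basic}
Let $p,q\in\Lambda$.
\begin{enumerate}
\item[(a)] If $p$ and $q$ are incomparable, then the box they span is a rectangle.
\item[(b)] If $p\lessdot q$, then $p$ and $q$ are the ends of a side of a cell.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The four corners $p$, $q$, $p\wedge q$, $p\vee q$ lie in $\MR$, which is convex.

(b) Join $p$ to $q$ by a walk of unit steps in $\Lambda$. The map $r\mapsto(r\vee p)\wedge q$ sends $\Lambda$ to $\{p,q\}$, fixes $p$ and $q$, and does not increase distances. So $p$ and $q$ are at distance one. By convexity their midpoint lies in a cell.
\end{proof}

\begin{Definition}
A \emph{gap} is an interval $[a,b]$ of $\Lambda$ with $a\not\sim b$ that is minimal under inclusion with this property. Its \emph{length} is $|b|-|a|$, and it is a \emph{notch} if $b=a+\one$. A gap $[a,b]$ \emph{precedes} a gap $[a',b']$ if $b\le a'$. A set of gaps is \emph{ordered} if, of any two of its members, one precedes the other.
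\end{Definition}

Let $p\le q$. A rectangle containing $p$ and $q$ contains $[p,q]$, so $p\not\sim q$ if and only if $[p,q]$ contains a gap. In particular, $\MP$ is a cuboid if and only if there are no gaps.

\begin{Example}
Let $\MR$ have four cells, with lower left corners $(0,0)$, $(0,1)$, $(1,1)$ and $(1,2)$. Its gaps are the notches $[(1,0),(2,1)]$ and $[(0,2),(1,3)]$, and the vertical interval $[(1,0),(1,3)]$.
\end{Example}

\begin{Lemma}\label{lem:shape}
If a gap $[a,b]$ is not a notch, then its length is at least $3$, and $[a,a+\one]$ is also a gap.
\end{Lemma}

\begin{proof}
We first show that a gap with $a+\one\le b$ is a notch. By Lemma~\ref{lem:basic}(a), one of $(b_x,a_z)$ and $(a_x,b_z)$ is not in $\Lambda$, say the first. This point lies between $a+e_x$ and $b$, and also between $a$ and $b-e_z$. Minimality of the gap therefore gives $a+e_x,\,b-e_z\notin\Lambda$. By Lemma~\ref{lem:basic}(b) we get $a+e_z,\,b-e_x\in\Lambda$, and minimality gives $a+e_z\sim b$ and $a\sim b-e_x$. A rectangle containing the first pair misses $b-e_z$, so $b_z=a_z+1$. One containing the second pair misses $a+e_x$, so $b_x=a_x+1$.

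By symmetry we may now assume that $a$ and $b$ lie on a vertical line $\ell$. Every $r\in\Lambda$ strictly to the right of $\ell$ has $r_z>a_z$, since otherwise $r$ and $b$ would span a rectangle containing $a$. So the cells to the right of $\ell$ lie in the half-plane $z\ge a_z+1$. Likewise, those to the left lie in $z\le b_z-1$. A cell containing $a$ is thus on the left, and one containing $b$ is on the right. By connectedness, some left cell shares a side with a right cell. This side lies in both half-planes, so $b_z-a_z\ge3$.

By minimality, some rectangle contains $a+e_z$ and $b$. It cannot extend to the left of $\ell$, so it contains $a+\one$. The square $a+[0,1]^2$ is not a cell, so $a\not\sim a+\one$. By Lemma~\ref{lem:basic}(b), the interval $[a,a+\one]$ is minimal with this property.
\end{proof}

The poset $Q_\MP$ of \cite{QV} is the set $V$ with $(p,j)\preceq(q,h)$ whenever $p\le q$ and either $j\le h$ or $p\not\sim q$. In terms of gaps,
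\begin{equation}\label{eq:order}
(p,j)\preceq(q,h)\quad\Longleftrightarrow\quad
p\le q,\text{ and either $j\le h$ or $[p,q]$ contains a gap.}
\end{equation}
In this form it is evidently a partial order extending $\le$. The set $\ML_\MP$ consists of the endpoints of those covers of $Q_\MP$ whose two elements are incomparable in $V$.

\begin{Lemma}\label{lem:covers}
The covers of $Q_\MP$ are the covers of $V$ together with the \emph{jumps} $(a,m)\lessdot(b,0)$, one for each gap $[a,b]$. Hence $\ML_\MP$ is the set of endpoints of the jumps.
\end{Lemma}

\begin{proof}
Let $(p,j)\lessdot(q,h)$ in $Q_\MP$. If $j\le h$, this is a cover of $V$. Otherwise $[p,q]$ contains a gap $[a,b]$, and $(p,j)\preceq(a,m)\prec(b,0)\preceq(q,h)$ shows that it is a jump.

Conversely, if $(p,j)\lessdot(q,h)$ in $V$, then $[p,q]$ contains no gap by Lemma~\ref{lem:basic}(b), so this remains a cover in $Q_\MP$. If $[a,b]$ is a gap and $(a,m)\prec(r,i)\prec(b,0)$, then $a<r<b$. Neither $[a,r]$ nor $[r,b]$ contains a gap, so $m\le i\le0$, which is absurd.
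\end{proof}

\section{Gr\"obner bases and minimal primes}

Let $\hat0$ and $\hat1$ be the least and greatest elements of $\Lambda$, and put $N=|\hat1|-|\hat0|$. Let $T$ be an ordered set of gaps $[a_1,b_1],\dots,[a_n,b_n]$, listed increasingly, where $n\ge0$. With $b_0=\hat0$ and $a_{n+1}=\hat1$, define
\[
B_i=[b_i,a_{i+1}]\times\{0,\dots,m\}\quad(0\le i\le n),
\qquad W_T=B_0\oplus\dots\oplus B_n.
\]
The \emph{blocks} $B_i$ are disjoint intervals of the distributive lattice $V$, and each carries the order $\le$. Lemma~\ref{lem:covers} has the following immediate consequence.
\begin{itemize}
\item[$(\ast)$] The gaps jumped by a maximal chain of $Q_\MP$ form an ordered set. The maximal chains for which this set is $T$ are exactly the maximal chains of $W_T$.
\end{itemize}

Let $\pp_T\subseteq S$ be generated by the variables $x_v$ with $v\notin W_T$ and by the $f_{u,v}$ with $u$ and $v$ in a common block. Then $S/\pp_T$ is a tensor product of Hibi rings. It is thus an affine semigroup ring, and $\pp_T$ is prime. We use the monomial order of Section~\ref{sec:hibi} for the lattice $V$. Since the blocks involve disjoint sets of variables,
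\begin{equation}\label{eq:inp}
\ini(\pp_T)=I_{\Delta(W_T)}.
\end{equation}
Counting the elements of a maximal chain of $W_T$ gives
\begin{equation}\label{eq:dim}
\dim S/\pp_T=N+m+1+\sum_{[a,b]\in T}\bigl(m+1-(|b|-|a|)\bigr).
\end{equation}

\begin{Theorem}\label{thm:primes}
We have $\ini(I_\MP)=I_{\Delta(Q_\MP)}$ and $I_\MP=\bigcap_T\pp_T$, where $T$ runs over the ordered sets of gaps. The $\pp_T$ are the distinct minimal primes of $I_\MP$.
\end{Theorem}

\begin{proof}
Let $u=(p,j)$ and $v=(q,h)$ be incomparable in $Q_\MP$, and hence in $V$. Then $p\sim q$: this follows from Lemma~\ref{lem:basic}(a) if $p$ and $q$ are incomparable, and from \eqref{eq:order} otherwise. So $x_ux_v=\ini(f_{u,v})$ belongs to $\ini(I_\MP)$.

Next we check that each generator $f_{u,v}$ of $I_\MP$ lies in $\pp_T$. This is clear if both of its monomials involve a vertex outside $W_T$. Otherwise one of the pairs $\{u,v\}$ and $\{u\wedge v,u\vee v\}$ lies in $W_T$. This pair lies in a cuboid, whereas distinct blocks are separated by a gap, so it lies in a single block. That block is an interval of $V$ and therefore contains all four vertices. Thus $f_{u,v}\in\pp_T$.

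These two observations, with \eqref{eq:inp} and $(\ast)$, give
\[
I_{\Delta(Q_\MP)}\subseteq\ini(I_\MP)\subseteq\ini\Bigl(\bigcap_T\pp_T\Bigr)
\subseteq\bigcap_T I_{\Delta(W_T)}=I_{\Delta(Q_\MP)},
\]
and both equalities follow. Finally, if $\pp_T\subseteq\pp_{T'}$, then $\Delta(W_{T'})\subseteq\Delta(W_T)$ by \eqref{eq:inp}. A maximal chain of $W_{T'}$ is maximal in $Q_\MP$, hence in $W_T$, and $(\ast)$ gives $T=T'$.
\end{proof}

\section{Cohen--Macaulayness and vertex decomposability}

We begin by expressing the chain condition in terms of gaps.

\begin{Lemma}\label{lem:chain}
Let $m=1$. Then $\ML_\MP$ is a chain of $Q_\MP$ if and only if all gaps are notches and the set of all gaps is ordered.
\end{Lemma}

\begin{proof}
If the set of all gaps is ordered, then the endpoints of the jumps form a chain. Conversely, let $\ML_\MP$ be a chain, and let $[a,b]$ and $[a',b']$ be distinct gaps. Then $a,a'$ are comparable, and so are $b,b'$. As neither gap contains the other, $a\ne a'$. Thus no two gaps start at the same point, and all gaps are notches by Lemma~\ref{lem:shape}. Say $a<a'$. Since $(b,0)$ covers $(a,1)$, we cannot have $(a',1)\prec(b,0)$. Hence $(b,0)\prec(a',1)$, and $b\le a'$.
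\end{proof}

Put $\rho(p,j)=|p|+j$. If there are no gaps, or if $m=1$ and all gaps are notches, then every cover of $Q_\MP$ raises $\rho$ by one, by Lemmas~\ref{lem:basic}(b) and~\ref{lem:covers}.

\subsection{Necessary conditions for Cohen--Macaulayness}

\begin{Proposition}\label{prop:ordered}
Suppose that $\MP$ is not a cuboid and that $K[\MP]$ is Cohen--Macaulay for some field $K$. Then $m=1$, all gaps are notches, and the set of all gaps is ordered.
\end{Proposition}

\begin{proof}
For each gap $g$, the minimal primes $\pp_\emptyset$ and $\pp_{\{g\}}$ have the same dimension, so $g$ has length $m+1$ by \eqref{eq:dim}. There is a gap, and hence a notch by Lemma~\ref{lem:shape}. Therefore $m=1$, all gaps have length $2$, and by the same lemma all are notches. Also $\dim K[\MP]=N+2$.

Say that distinct notches $g=[a,b]$ and $g'=[a',b']$ \emph{clash} if neither precedes the other, that is, if $(a'_x-a_x)(a'_z-a_z)\le0$. Suppose that there is such a pair, and choose one for which $\delta=|a'_x-a_x|+|a'_z-a_z|$ is least. Then $\delta\ge2$. Indeed, otherwise the squares $a+[0,1]^2$ and $a'+[0,1]^2$, which are not cells, would share a side with both ends in $\Lambda$, contrary to Lemma~\ref{lem:basic}(b). Put
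\[
p=a\wedge a',\qquad q=b\vee b',\qquad\text{so that}\quad |q|-|p|=\delta+2\ge4.
\]
A third notch in $[p,q]$ would start in $[a\wedge a',a\vee a']$, and so would clash with $g$ at a smaller distance. Hence $g$ and $g'$ are the only gaps in $[p,q]$.

Let $\xi\in K^V$ have coordinate $1$ at $u=(p,1)$ and at $v=(q,0)$, and $0$ elsewhere. Since $u$ and $v$ are incomparable in $V$, we have $f_{u,v}(\xi)=1$. It follows that $\pp_T$ vanishes at $\xi$ if and only if $u$ and $v$ belong to two different blocks of $W_T$. This holds for $T=\{g\}$ and for $T=\{g'\}$. Whenever it holds, $T$ has a gap in $[p,q]$, and so contains exactly one of $g$ and $g'$. By Lemma~\ref{lem:hartshorne}, there are ordered sets $T\ni g$ and $T'\ni g'$ with
\[
\dim S/(\pp_T+\pp_{T'})\ge N+1.
\]
The initial ideal of $\pp_T+\pp_{T'}$ contains $I_{\Delta(W_T)}+I_{\Delta(W_{T'})}$, so $W_T$ and $W_{T'}$ have a common chain with $N+1$ elements.

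Now let $(r,i)\in W_T\cap W_{T'}$. Then $r\le a$ or $r\ge b$, and also $r\le a'$ or $r\ge b'$. As $g$ and $g'$ clash, this means that $r\le p$ or $r\ge q$. So $\rho(r,i)$ is neither $|p|+2$ nor $|p|+3$. These are two of the $N+2$ values of $\rho$ on $V$, so a common chain has at most $N$ elements. This is a contradiction.
\end{proof}

\subsection{Vertex decomposability}

Let $[u,v]$ be an interval of a finite poset, and let $t$ be an atom of it, that is, $u\lessdot t\le v$. We call $t$ \emph{good} if, for every $w\in[u,v]$ with $w\not\ge t$, the set
\[
U(w)=[w,v]\cap[t,v]
\]
equals either $(w,v]$ or $[w',v]$ for some $w'$ covering $w$. For $w=u$ this condition always holds, with $w'=t$.

\begin{Lemma}\label{lem:shed}
Let $P$ be a finite poset with a function $\rho$ that increases by one along every cover. If every interval $[u,v]$ with $u<v$ has a good atom, then all open, half-open and closed intervals of $P$ have vertex decomposable order complexes.
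\end{Lemma}

\begin{proof}
Adding an endpoint forms a cone, so it is enough to treat the open interval $(u,v)$. Its order complex is pure. We use induction on $\rho(v)-\rho(u)$, the case $u\lessdot v$ being trivial.

Let $t$ be a good atom. Delete the elements $w\not\ge t$ of $(u,v)$ one at a time, in weakly decreasing order of $\rho$. What is left at the end is $[t,v)$, to which the induction hypothesis applies. When the turn of $w$ comes, all of $(u,w)$ is still present, and the remaining elements above $w$ form $U(w)\setminus\{v\}$. The link of $w$ is therefore
\[
\Delta\bigl((u,w)\bigr)*\Delta\bigl(U(w)\setminus\{v\}\bigr).
\]
Both factors come from shorter intervals, so the link is vertex decomposable.

It remains to see that $w$ is shedding, which also keeps the complex pure. If it is not, there is a facet $F$ of the deletion such that $F\cup\{w\}$ is a chain. Let $y<w<z$ be the neighbours of $w$ in the chain $F\cup\{u,w,v\}$. Then $y\not\ge t$ and $z\in U(y)$. Whichever form $U(y)$ has, it contains an element $y'$ with $y\lessdot y'\le z$. Here $y'\ne z$ because $y<w<z$. Thus $y'$ lies in $[t,v)$, is never deleted, and can be added to $F$, a contradiction.
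\end{proof}

\begin{Proposition}\label{prop:vd}
Suppose that $\MP$ is a cuboid, or that $m=1$ and the gaps form an ordered set of notches. Then $\Delta(Q_\MP)$ is vertex decomposable.
\end{Proposition}

\begin{proof}
The poset $Q_\MP$ has a least and a greatest element. By Lemma~\ref{lem:shed}, it suffices to find a good atom in each interval $[u,v]$ of $Q_\MP$, where $u=(p,j)\prec v=(q,h)$. If $p=q$, the interval is a chain and its atom is good. So let $p<q$. We use the following observation.

\smallskip\noindent
\textbf{Claim.} Let $t=(s,k)$ and $w=(r,i)$ lie in $[u,v]$. Suppose that $k\le i$, that $r\lessdot r\vee s$, and that every gap in $[r,q]$ lies in $[s,q]$. Then $w'=(r\vee s,i)$ covers $w$, and $U(w)=[w',v]$.
\smallskip

Indeed, $w'$ covers $w$ and lies above $t$. If $(r',i')\in U(w)$, then $r\vee s\le r'$, and either $i\le i'$ or $[r,r']$ contains a gap. Such a gap lies in $[r\vee s,r']$. In both cases $w'\preceq(r',i')$, which proves the Claim.

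Since covers in $\Lambda$ are unit steps, the hypothesis $r\lessdot r\vee s$ holds whenever $r\not\ge s$ and $r\ge c$ for some $c\lessdot s$.

\smallskip\noindent
\emph{Case 1: no gap in $[p,q]$ starts at $p$.}
As the gaps are ordered, there is an $s$ with $p\lessdot s\le q$ such that all gaps in $[p,q]$ lie in $[s,q]$. Take $t=(s,j)$, and let $w=(r,i)\in[u,v]$. If $r\ge s$, then $t\preceq w$ by \eqref{eq:order}; in particular $t\preceq v$. If $r\not\ge s$, then $[p,r]$ contains no gap, so $j\le i$ and the Claim applies.

\smallskip\noindent
\emph{Case 2: $[p,q]$ contains a notch $[p,b]$.}
Here $m=1$. By Lemma~\ref{lem:basic}, exactly one of $p+e_x$ and $p+e_z$ lies in $\Lambda$; call it $c$. Then $p\lessdot c\lessdot b$, and every $r>p$ in $\Lambda$ satisfies $r\ge c$.

If $j=0$, take $t=(c,0)$. Apart from $u$, the only element of $[u,v]$ not above $t$ is $w=(p,1)$, and $U(w)=(w,v]$.

If $j=1$, take $t=(b,0)$, which covers $u$ by a jump. Let $w=(r,i)\in(u,v]$ with $w\not\succeq t$. Then $r\ge c$ and $r\not\ge b$. A gap in $[r,q]$ starts strictly above $p$, so $[p,b]$ precedes it. Hence the Claim applies.
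\end{proof}

\subsection{Main theorem}

\begin{Theorem}\label{thm:main}
For $\MP$ as in Setup~\ref{setup}, each of the following statements implies the others:
\begin{enumerate}
\item $K[\MP]$ is Cohen--Macaulay for every field $K$ (equivalently, for some field $K$);
\item $\Delta(Q_\MP)$ is Cohen--Macaulay;
\item $\Delta(Q_\MP)$ is vertex decomposable;
\item either $\MP$ is a cuboid, or $m=1$ and $\ML_\MP$ is a chain of $Q_\MP$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $K[\MP]$ is Cohen--Macaulay for one field, then (4) holds by Proposition~\ref{prop:ordered} and Lemma~\ref{lem:chain}. The same lemma and Proposition~\ref{prop:vd} show that (4) implies (3), and (3) implies (2) for every complex. Finally, (2) and Theorem~\ref{thm:primes} show that $S/\ini(I_\MP)$ is Cohen--Macaulay for every field, and hence so is $K[\MP]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} A. Bj\"orner and M. L. Wachs, \emph{Shellable nonpure complexes and posets. II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

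\bibitem{BMS} D. Bolognini, A. Macchia and F. Strazzanti, \emph{Binomial edge ideals of bipartite graphs}, European J. Combin. \textbf{70} (2018), 1--25.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CV} A. Conca and M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{EHH} V. Ene, J. Herzog and T. Hibi, \emph{Cohen--Macaulay binomial edge ideals}, Nagoya Math. J. \textbf{204} (2011), 57--68.

\bibitem{EH} V. Ene and T. Hibi, \emph{The join-meet ideal of a finite lattice}, J. Commut. Algebra \textbf{5} (2013), 209--230.

\bibitem{Har} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

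\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. \textbf{45} (2010), 317--333.

\bibitem{HHO} J. Herzog, T. Hibi and H. Ohsugi, \emph{Binomial ideals}, Graduate Texts in Mathematics 279, Springer, 2018.

\bibitem{Hibi} T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, in: Commutative algebra and combinatorics, Adv. Stud. Pure Math. 11, North-Holland, 1987, 93--109.

\bibitem{HN} T. Hibi and F. Navarra, \emph{Minimal primes and radicality of join-meet ideals of modular lattices with one diamond}, arXiv:2611.25997.

\bibitem{PB} J. S. Provan and L. J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

\bibitem{Qur} A. A. Qureshi, \emph{Ideals generated by 2-minors, collections of cells and stack polyominoes}, J. Algebra \textbf{357} (2012), 279--303.

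\bibitem{QV} A. A. Qureshi and D. Veer, \emph{Polycubes and polycube ideals}, arXiv preprint, October 2026.

\bibitem{Rauh} J. Rauh, \emph{Generalized binomial edge ideals}, Adv. in Appl. Math. \textbf{50} (2013), 409--414.

\bibitem{Woo} R. Woodroofe, \emph{Chains of modular elements and shellability}, J. Combin. Theory Ser. A \textbf{119} (2012), 1315--1327.

\end{thebibliography}

\end{document}
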